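\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Ch}{\mathsf{S}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
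\newcommand{\bs}{\boldsymbol}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Multiradial SLE with spiral:\\ classification by the resampling property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all laws of $p\ge2$ curves, running from boundary points of a simply connected domain to a common interior point, under which each curve is a chordal $\SLE_\kappa$ given the others. For every $\kappa\in(0,8)$, they are exactly the mixtures of multiradial $\SLE_\kappa$ with spiral, and the mixing measure is the law of the asymptotic winding rate. We assume no Markov property, no conformal invariance, and no bound on the winding. We also construct multiradial $\SLE_\kappa$ with spiral in the non-simple range $\kappa\in(4,8)$ and prove its transience and resampling property, which Huang, Peltola, and Wu obtained for $\kappa\le4$. The range $\kappa<8$ is optimal.
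\end{abstract}

\tableofcontents

\section{Introduction}

Schramm~\cite{Sch00} singled out the curves $\SLE_\kappa$ by two axioms, conformal invariance and the domain Markov property. For a system of several curves there is a second way to recognize the law, which is often easier to verify in a lattice model. One freezes all curves but one, and asks that the last be a chordal $\SLE_\kappa$ in the region left to it. For chords with distinct endpoints and a given link pattern, this \emph{resampling property} determines the law for every $\kappa\in(0,8)$; see~\cite{MS16a,BPW21,Zha23}.

The picture changes when the curves meet at an interior point. Healey and Lawler~\cite{HL21} constructed multiradial $\SLE_\kappa$, which describes $p$ such curves. Krusell, Wang, and Wu~\cite{KWW24} for $p=2$, and Huang, Peltola, and Wu~\cite{HPW25} for all $p$, included a spiraling rate $\mu\in\R$. They proved that for $\kappa\in(0,4]$ each of the resulting measures has the resampling property. (See also~\cite{AHP26} for transience and large deviations.) Every mixture of these measures then has the property too, so uniqueness fails. These works do not decide whether there are further examples.

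Radial classification theorems do exist~\cite{KWW24,HW26}, but they start from other axioms. They concern conformally invariant families of measures with the domain Markov property, whose drifts are functions of the marked points. The resampling property is a condition on one measure in one domain, and it does not visibly restrict the behavior of the curves near their endpoint.

We extend the main theorem of~\cite{HPW25} to all $\kappa\in(0,8)$, and we prove its converse in the same range: the mixtures are the only examples.

\medskip
Section~\ref{sec:setup} fixes notation, and Sections~\ref{sec:introex} and~\ref{sec:introcl} state the two results, Theorems~\ref{thm:existence} and~\ref{thm:main}. Section~\ref{sec:prelim} collects the tools. The first theorem is proved in Section~\ref{sec:existence}. Section~\ref{sec:annulus} treats curves crossing an annulus, and Section~\ref{sec:class} proves the classification. Appendix~\ref{app} contains the analysis of the driving diffusion.

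\subsection{Multiradial Loewner evolutions}\label{sec:setup}

Let $\U$ be the unit disc and $\LX_p=\{\bs\phi\in\R^p:\phi^1<\dots<\phi^p<\phi^1+2\pi\}$. We fix $\bs\theta\in\LX_p$ and put $x^j=\ee^{\ii\theta^j}$. Curves are continuous and are taken up to reparameterization. We use the constants
\[
\bb=\frac{6-\kappa}{2\kappa},\qquad \cc=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad \alpha=\frac{4p^2-(\kappa-4)^2}{8\kappa},
\]
and the partition function of~\cite{HPW25},
\[
\LZ^\mu(\bs\phi)=\prod_{i<j}|\ee^{\ii\phi^j}-\ee^{\ii\phi^i}|^{2/\kappa}\,\exp\Big(\frac\mu\kappa\sum_j\phi^j\Big).
\]

\paragraph*{Marked domains.}
Let $D\subsetneq\C$ be a simply connected domain that contains $0$ and has locally connected boundary in the Riemann sphere. Let $g_D\colon D\to\U$ be the conformal bijection with $g_D(0)=0$ and $g_D'(0)>0$, and set $\cp(D)=\log g_D'(0)$. Koebe's theorem gives
\begin{equation}\label{eq:koebe}
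\tfrac14\ee^{-\cp(D)}\le\dist(0,\partial D)\le\ee^{-\cp(D)}.
\end{equation}
A \emph{marked domain} is a pair $\DD=(D,\bs\phi)$ with $\bs\phi\in\LX_p$. Its marked points are the prime ends $y^j=g_D^{-1}(\ee^{\ii\phi^j})$.

The angles are real numbers and are not reduced modulo $2\pi$. We tie them to arguments in $D$ by the rule
\begin{equation}\label{eq:lift}
\arg g_D(z)=\arg z+\arg\big(g_D(z)/z\big),
\end{equation}
where the last term is the harmonic function on $D$ that vanishes at $0$. A curve started from $y^j$ carries the continuous argument for which $\arg g_D$ starts at $\phi^j$.

\paragraph*{Growing one curve.}
Fix $\mu\in\R$. To \emph{grow curve $j$} in $\DD$ is to run radial $\SLE_\kappa^\mu(2,\dots,2)$ from $y^j$ to $0$, with the other marked points as force points. This is the radial Loewner chain driven by $\phi^j_t$, where
\begin{equation}\label{eq:sde}
\ud\phi^j_t=\sqrt\kappa\,\ud B_t+\mu\,\ud t-\sum_{i\ne j}\cot\Big(\frac{\phi_t^i-\phi_t^j}2\Big)\ud t,
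\qquad
\ud\phi^i_t=\cot\Big(\frac{\phi_t^i-\phi_t^j}2\Big)\ud t\quad(i\ne j).
\end{equation}
At a finite stopping time we obtain a new marked domain. It consists of the component containing $0$ of the complement of the curve, together with the angles $\bs\phi_t$. These angles are determined by the curve and its argument through~\eqref{eq:lift}.

\subsection{Radial resampling property}\label{sec:introex}

A \emph{configuration} is a tuple $\bs\gamma=(\gamma^1,\dots,\gamma^p)$ of curves in $\ov\U$ with the following properties for each $j$.
\begin{itemize}
\item The curve $\gamma^j$ goes from $x^j$ to $0$ and visits $0$ only at its end.
\item The other curves avoid $x^j$, and the component $\Omega_j$ of $\U\setminus\bigcup_{i\ne j}\gamma^i$ adjacent to $x^j$ has $0$ on its boundary.
\end{itemize}
The origin is then a single prime end of $\Omega_j$, by (C2) below. The curves may touch themselves, each other, and $\partial\U$.

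\begin{definition}
A probability measure on configurations has the \emph{resampling property} if, for each $j$, the conditional law of $\gamma^j$ given the other curves is chordal $\SLE_\kappa$ in $\Omega_j$ from $x^j$ to $0$.
\end{definition}

Let $\tau_r$ be the first time at which $|\gamma^1|=r$. When the limit exists, we call
\[
w(\bs\gamma)=p\lim_{r\to0}\frac{\arg\gamma^1(\tau_r)}{\log(1/r)}
\]
the \emph{winding rate} of the configuration.

\begin{theorem}\label{thm:existence}
Fix $\kappa\in(0,8)$, $\mu\in\R$, and $p\ge2$. There is a unique family of laws $\PP^\mu(\DD)$ on $p$-tuples of curves from the marked points of $\DD$ to the origin with the following domain Markov property. For each $j$, the law of $\gamma^j$ is obtained by growing curve $j$; and given $\gamma^j$ up to a finite stopping time, the remaining curves have the law $\PP^\mu$ of the new marked domain.

This family is conformally invariant. Moreover, $\PP^\mu:=\PP^\mu(\U,\bs\theta)$ satisfies:
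\begin{enumerate}
\item it is carried by configurations and has the resampling property;
\item $w(\bs\gamma)=\mu$ almost surely.
\end{enumerate}
\end{theorem}

For $\kappa\le4$, the law $\PP^\mu$ is the $p$-radial $\SLE_\kappa^\mu$ of~\cite{HPW25}, and Item~1 is the main theorem of that paper. Our proof treats all $\kappa<8$ at once and does not use Coulomb gas integrals. Item~1 also shows that, given $\gamma^1$, the other curves have the chordal resampling property, which is how half-watermelon $\SLE_\kappa$ is defined in~\cite{HPW25}.

\subsection{Classification}\label{sec:introcl}

\begin{theorem}\label{thm:main}
Fix $\kappa\in(0,8)$ and $p\ge2$. A probability measure $P$ on configurations has the resampling property if and only if
\[
P=\int_\R\PP^\mu\,\varpi(\ud\mu)
\]
for a probability measure $\varpi$ on $\R$. In that case the winding rate exists and is finite almost surely, and $\varpi$ is its law.
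\end{theorem}

The theorem transfers to any simply connected domain by a conformal map. It has the following immediate consequence.

\begin{corollary}
Fix $\kappa\in(0,8)$ and $p\ge2$. The extreme points of the set of measures with the resampling property are the $\PP^\mu$, $\mu\in\R$. The only such measure under which $\arg\gamma^1(\tau_r)/\log(1/r)\to0$ in probability is $\PP^0$.
\end{corollary}

\begin{remark}
The range of $\kappa$ cannot be enlarged. For $\kappa\ge8$, cut $\U$ into $p$ sectors, with $x^j$ inside the arc of the $j$th one. Run independent chordal $\SLE_\kappa$ curves in the sectors. Each curve fills its sector, so the resampling property holds. All these measures have winding rate zero, and different choices of sectors give mutually singular measures.
\end{remark}

\paragraph*{Method.}
We explore the curves backwards, starting from their common endpoint. Given short initial segments, the remaining parts cross an annulus. The resampling property determines their law on the event that they are disjoint, up to a constant $W$. Dividing $P$ by $W$ gives a $\sigma$-finite measure under which the backward exploration is exactly~\eqref{eq:sde} with $\mu=0$, started at time $-\infty$. The sum of the angles is then a Brownian motion started at time $-\infty$, and Widder's theorem lists all such processes. A deterministic contraction shows that this sum determines the curves.

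Several ingredients come from earlier work. The annulus measures of Section~\ref{sec:annulus} are localized versions of those of Kozdron and Lawler~\cite{KL07}, Zhan~\cite{Zha11}, and Jahangoshahi and Lawler~\cite{JL18}. For $\kappa\le4$, Proposition~\ref{prop:annulus} is close to~\cite[Proposition~8.1]{Zha11}. Moving curves into disjoint tubes by resampling, and reducing commutation to two curves, are ideas used in~\cite{Zha23}. The comparison of a reversed radial curve with a whole-plane process appears, for one curve, in the work of Field and Lawler~\cite{FL13}.

\section{Preliminaries}\label{sec:prelim}

Sections~\ref{sec:conf} and~\ref{sec:single} record known facts in the form we need. Section~\ref{sec:drive} proves the contraction property of~\eqref{eq:sde}. From now on, $\kappa\in(0,8)$.

\subsection{Conformal maps}\label{sec:conf}

We use two standard facts; see~\cite{Pom92,Law05}. Here $\diam^\#$ denotes spherical diameter.
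\begin{itemize}
\item[(C1)] Beurling's estimate gives $\diam g_D(C)\le c\,(\diam^\#C)^{1/2}$ for connected $C\subset D$, with $c$ locally bounded in $\cp(D)$. In particular, if $V\subset D$ is simply connected with locally connected boundary, the inclusion extends continuously to the prime end closures.
\item[(C2)] If $\Gamma$ is a locally connected continuum and $\Gamma\setminus\{y\}$ is connected, then each component of the complement of $\Gamma$ has at most one prime end at $y$.
\end{itemize}

\begin{lemma}\label{lem:wind}
If $y\in\partial D$ is a boundary point nearest to the origin, then $|\arg(g_D(z)/z)|$ is bounded by a universal constant on the segment $[0,y)$.
\end{lemma}

\begin{proof}
Scale and rotate so that $y=1$, and write $g=g_D$. Then $g$ is univalent on $\U$, with $g'(0)\in[1/4,1]$. The distortion theorems give $|\arg(g(x)/x)|\le\log3$ for $x\le1/2$, and $|g(x)|\ge c$ for $x\ge1/2$. Beurling's estimate gives $1-|g(x)|\le C\sqrt{1-x}$. The Schwarz--Pick lemma in the disc $B(x,1-x)$ then gives $|g'(x)|\le C/\sqrt{1-x}$. Thus $g([1/2,1))$ has bounded length and stays away from $0$.
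\end{proof}

\subsection{Single curves}\label{sec:single}

We write $\Ch_V$ for the law of chordal $\SLE_\kappa$ in $V$ between two given prime ends. We write $H_V$ for the boundary Poisson kernel, normalized by $H_\U(a,a')=|a-a'|^{-2}$. Finally, $m(V;A,B)$ is the Brownian loop measure of the loops in $V$ that hit both $A$ and $B$.

\begin{itemize}
\item[(S1)] If $\partial V$ is locally connected, chordal $\SLE_\kappa$ in $V$ is a continuous curve up to and including its endpoints~\cite{RS05}. Its time reversal is again a chordal $\SLE_\kappa$~\cite{Zha08,MS16b}. It has positive probability to stay in the closure of any such subdomain that agrees with $V$ near the endpoints~\cite[Proposition~2.1]{Zha23}.

It almost surely avoids any given point other than its endpoints. For a boundary point, this holds because the prime ends at that point form a set of capacity zero~\cite[Theorem~9.19]{Pom92}, while an interval of length $\epsilon$ away from the endpoints is hit with probability $O(\epsilon^{8/\kappa-1})$~\cite{AK08}.

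\item[(S2)] For $\rho\ge0$ and $\mu\in\R$, radial and whole-plane $\SLE_\kappa^\mu(\rho)$ with one force point are generated by continuous curves that converge to their target~\cite[Section~2.1 and Theorem~1.12]{MS17}. The whole-plane process is driven by the stationary solution of the radial equation, and is scale invariant.

\item[(S3)] Start from $(\U,\bs\phi)$ and fix $k\ne j$. Until another marked point is hit or disconnected from $0$, growing curve $j$ is the same as running chordal $\SLE_\kappa$ from $y^j$ to $y^k$, weighted by the local martingale
\begin{equation}\label{eq:N}
N=\ee^{(\alpha-\mu^2/2\kappa)\cp(D)}\,\LZ^\mu(\bs\phi)\,|\ee^{\ii\phi^j}-\ee^{\ii\phi^k}|^{2\bb}\prod_{i\ne j,k}|g_D'(y^i)|^{\bb}
\end{equation}
evaluated on the current marked domain. See~\cite{SW05} and~\cite[Section~2.1]{HPW25}.

\item[(S4)] Let $T\subset\U$ be a Jordan domain that agrees with $\U$ near $y^j$. Assume that $\partial T\cap\partial\U$ is an arc, and that $\ov T$ contains neither $0$ nor another marked point. Let $x\in\partial T\cap\U$ lie on an analytic part of $\partial T$. Until the curve $\eta$ reaches $\ov{\U\setminus T}$, chordal $\SLE_\kappa$ in $T$ from $y^j$ to $x$ is the growth of curve $j$ with $\mu=0$, weighted by
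\[
\frac{\big(|g_t'(x)|\,H_{g_t(T\setminus\eta[0,t])}(\ee^{\ii\phi^j_t},g_t(x))\big)^{\bb}}{\ee^{\alpha t}\,\LZ^0(\bs\phi_t)\prod_{i\ne j}|g_t'(y^i)|^{\bb}}\;
\exp\Big(\frac\cc2\,m(\U;\eta[0,t],\U\setminus T)\Big).
\]
Here $g_t$ is the radial mapping-out function. This is (S3) combined with the local restriction formula of~\cite[Section~5]{LSW03}, in the form of~\cite[Proposition~3]{Dub09}, which holds for all $\kappa$.
\end{itemize}
In (S3) and (S4), the weights are divided by their initial values.

\begin{lemma}[Boundary perturbation]\label{lem:bp}
Let $V$ be simply connected, with locally connected boundary that is analytic near the two endpoints. Let $V'$ be obtained from $V$ by cutting along two disjoint crosscuts, and assume that $V'$ agrees with $V$ near the endpoints. On the set of curves that avoid the closed crosscuts,
\[
H_{V'}^{\bb}\,\Ch_{V'}(\ud\eta)=\exp\Big(\frac\cc2\,m(V;\eta,V\setminus V')\Big)H_V^{\bb}\,\Ch_V(\ud\eta).
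\]
\end{lemma}

\begin{proof}
For $\kappa\le4$ this is the restriction formula of~\cite{LSW03}. For $\kappa>4$ see~\cite[Lemma~2.3]{BPW21}; we recall the argument.

Take $V=\HH$ with endpoints $0$ and $\infty$, so that $V\setminus V'$ consists of two bounded hulls. Let $q_t$ be the probability that a Brownian excursion from the tip to $\infty$, in the slit domain, avoids these hulls. By~\cite[Section~5]{LSW03}, weighting by $q_t^{\bb}\exp(\frac\cc2m(\HH;\eta[0,t],V\setminus V'))$ turns $\Ch_V$ into $\Ch_{V'}$ until a hull is touched or swallowed.

Suppose that a hull is swallowed without being touched. Just before that time, it is separated from both the tip and $\infty$ by an annular region around the swallowing point, whose modulus tends to infinity. The excursion therefore hits this hull with probability tending to zero. So the weight is continuous at the swallowing time, and we may restart with one hull fewer. Both hulls are swallowed in finite time, and afterwards $q_t=1$. Since $q_0=H_{V'}/H_V$, the formula follows.
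\end{proof}

\subsection{The driving process}\label{sec:drive}

The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:nocoll}
The solution of~\eqref{eq:sde} stays in $\LX_p$ for all time. The Loewner chain is generated by a continuous curve that converges to $0$ and never hits or disconnects another marked point.
\end{lemma}

A \emph{schedule} is a piecewise constant function $j(t)$, which says which curve grows at time $t$. Given a continuous real function $S$, a \emph{solution with input $S$} is a continuous path $\bs\phi_t\in\LX_p$ such that
\begin{equation}\label{eq:ode}
\sum_i\phi^i_t=S_t,\qquad \dot\phi^i_t=\cot\Big(\frac{\phi^i_t-\phi_t^{j(t)}}2\Big)\quad\text{for }i\ne j(t).
\end{equation}
This is a locally Lipschitz differential equation for the inactive coordinates. So a solution on a compact time interval persists, and varies continuously, under small changes of its initial value and input. Summing~\eqref{eq:sde} shows that growing the curves according to the schedule produces the solution with input $S_0+\sqrt\kappa B_t+\mu t$.

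\begin{lemma}[Contraction]\label{lem:contr}
Two solutions on $[u,t]$ with the same schedule and the same input satisfy
\[
|\bs\phi_t-\tilde{\bs\phi}_t|\le4\pi\sqrt p\;\ee^{-(t-u)/2}.
\]
This remains true if some inactive coordinates coincide.
\end{lemma}

\begin{proof}
Put $\bs d=\bs\phi-\tilde{\bs\phi}$ and $j=j(t)$. Since $\sum_id^i=0$, the vector $\bs d$ is piecewise $C^1$. The function $\cot(x/2)$ has derivative at most $-1/2$, so
\[
\frac12\frac{\ud}{\ud t}|\bs d|^2=\sum_{i\ne j}(d^i-d^j)\,\dot d^i\le-\frac12\sum_i(d^i-d^j)^2=-\frac12\big(|\bs d|^2+p\,(d^j)^2\big)\le-\frac12|\bs d|^2.
\]
Every coordinate of either solution is within $2\pi$ of $S/p$, which bounds $|\bs d_u|$.
\end{proof}

\section{Multiradial SLE with spiral}\label{sec:existence}

In this section we prove Theorem~\ref{thm:existence}. The construction rests on a commutation lemma, which we derive from chordal reversibility.

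\subsection{Commutation}

\begin{lemma}\label{lem:comm}
Let $C_1,\dots,C_p$ be closed subsets of the prime end closure of $D$, each containing a neighborhood of $0$. Grow the curves one after another, stopping curve $j$ when it hits $C_j$. The joint law of the stopped curves does not depend on the order.
\end{lemma}

\begin{proof}
It suffices to exchange two consecutive steps, say for curves $j$ and $k$. After uniformizing the marked domain in which these steps begin, we may assume $D=\U$.

Let $\eta\colon[0,1]\to\ov\U$ be a chordal $\SLE_\kappa$ from $y^j$ to $y^k$. Let $\tau$ be its first time in $C_j$, and $\sigma$ its last time in $C_k$. When these times exist and $\tau<\sigma$, let $D'$ be the component of $\U\setminus(\eta[0,\tau]\cup\eta[\sigma,1])$ containing $0$. Let $G$ be the event that $\tau<\sigma$, that $\eta(\tau,\sigma)$ meets $D'$, and that $D'$ agrees with $\U$ near every $y^i$ with $i\ne j,k$.

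Grow curve $j$ first. By (S3) and Lemma~\ref{lem:nocoll}, its law is that of $\eta[0,\tau]$, weighted by $N$ and restricted to the event that no other marked point has been hit or disconnected. Given $\eta[0,\tau]$, the reversal of the rest of $\eta$ is a chordal $\SLE_\kappa$ from $y^k$ to $\eta(\tau)$. So (S3) describes the growth of curve $k$ in the same way, through the reversal of $\eta[\sigma,1]$.

The intersection of the two restrictions is $G$, because the middle part of $\eta$ is a chordal $\SLE_\kappa$ in the component that joins the two tips. The two weights multiply to the ratio of the final and initial values of~\eqref{eq:N}. Both $G$ and this ratio are unchanged if we reverse $\eta$ and exchange $j$ with $k$. By reversibility, the other order gives the same law.
\end{proof}

\subsection{Marginal and conditional laws --- proof of Theorem~\ref{thm:existence}}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
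\textbf{Step 1: construction.}
The laws in Lemma~\ref{lem:comm} are consistent when one set $C_j$ is made smaller, since curve $j$ may be grown last. Kolmogorov's theorem gives a conformally invariant law $\PP^\mu(\DD)$. Since any curve may also be grown first, the Markov property of~\eqref{eq:sde} gives the stated domain Markov property. That property in turn determines the laws of the stopped curves, which proves uniqueness. By Lemma~\ref{lem:nocoll}, every curve converges to $0$ and avoids the other starting points.

\textbf{Step 2: winding.}
Grow curve $1$. Then $\sum_i\phi^i_t=\sum_i\theta^i+\sqrt\kappa B_t+\mu t$, so $\phi^1_t/t\to\mu/p$. At time $\tau_r$ the capacity is $\log(1/r)+O(1)$, by~\eqref{eq:koebe}. The tip is a nearest boundary point, and it is a single prime end by (C2). So Lemma~\ref{lem:wind} gives $\phi^1=\arg\gamma^1(\tau_r)+O(1)$. This proves Item~2.

\textbf{Step 3: resampling.}
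Fix $j$. Stop the other curves when they reach modulus $r$, and let $\DD_r$ be the resulting marked domain. Given the stopped curves, $\gamma^j$ is obtained by growing curve $j$ in $\DD_r$. The remaining parts of the other curves lie in a disc $B(0,\rho_r)$, where $\rho_r\to0$ almost surely as $r\to0$. There is a path from $x^j$ to $0$ in $D_r$, and it lies in $\Omega_j$ until it enters that disc. Hence $0\in\partial\Omega_j$, and $\bs\gamma$ is a configuration.

Fix $\epsilon>0$, and let $V$ be the component of $\Omega_j\setminus\ov{B(0,\epsilon)}$ adjacent to $x^j$. If $\rho_r<\epsilon$, then $V$ is also a component of $D_r\setminus\ov{B(0,\epsilon)}$. Map $D_r$ onto $\HH$ by $\psi_r$, sending $x^j$ to $0$ and another marked point to $\infty$, and scale so that $\sup_V|\psi_r|=1$.

Let $X$ be the union of the images under $\psi_r$ of the remaining parts of the other curves. It is a continuum that contains $\infty$, $\psi_r(0)$, and the images of all force points. The extremal distance in $\HH$ between $\psi_r(V)$ and $X$ is at least $\frac1{2\pi}\log(\epsilon/\rho_r)$. Since $\psi_r(V)$ joins $0$ to the unit circle, it follows that $R:=\dist(0,X)\to\infty$ as $r\to0$. Moreover, $\psi_r(\Omega_j)\supset\HH\cap R\U$.

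Consider two curves in $\HH$, stopped on leaving $2\U$: the image of the growth of curve $j$ in $\DD_r$, and the image of chordal $\SLE_\kappa$ in $\Omega_j$. Each has a chordal driving function equal to $\sqrt\kappa B$ plus a drift of size $O(1/R)$.
\begin{itemize}
\item For the first curve, (S3) shows that the drift is a sum of terms $O(1/\text{distance})$, one for each force point and one for the interior target.
\item For the second, the drift is $\kappa\bb\,h_t''/h_t'$ at the driving point, where $h_t$ maps the current domain onto $\HH$ and the target to $\infty$. By reflection, $h_t$ is univalent on a disc of radius $R/2$ about the driving point, and Bieberbach's inequality applies.
\end{itemize}
By Girsanov's theorem, the total variation distance between the two laws tends to zero. This applies in particular to the curves stopped on reaching modulus $\epsilon$. Martingale convergence as $r\to0$ identifies the conditional law of $\gamma^j$, up to that time, given the other curves. Letting $\epsilon\to0$ proves Item~1.
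\end{proof}

\section{Curves crossing an annulus}\label{sec:annulus}

In this section we attach explicit measures to disjoint curves crossing an annulus. We show that they are compatible with~\eqref{eq:sde} (Lemma~\ref{lem:markov}) and that the resampling property determines them (Proposition~\ref{prop:annulus}). Curves are grown with $\mu=0$ throughout.

\subsection{Channel measures}

Let $\DD=(D,\bs\phi)$ be a marked domain with $D\supset2\ov\U$, and let $A=D\setminus\ov\U$. We write $\ov A$ for its prime end closure, which $g_D$ identifies with a closed annulus. A \emph{crossing} is a tuple $\bs\eta$ of curves in $\ov A$ such that $\eta^j$ goes from $y^j$ to $x^j$ and its argument ends at $\theta^j$.

A \emph{channel} $T_j\subset A$ is a Jordan domain bounded by two disjoint crosscuts, called its \emph{sides}, and by two boundary arcs containing $y^j$ and $x^j$ in their interiors. For a tuple $T=(T_1,\dots,T_p)$ of channels with disjoint closures, let $E_T$ be the set of crossings for which each $\eta^j$ lies in $\ov{T_j}$ and avoids the sides. We call $T$ a \emph{channel system} if $E_T$ is nonempty. We write $T'\prec T$ if each $\ov{T'_j}$ lies in $\ov{T_j}$ and avoids its sides.

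We use two facts of plane topology.
\begin{itemize}
\item[(T1)] Every crossing by pairwise disjoint curves belongs to some $E_T$. The sets $E_T$ are open, so countably many of them suffice.
\item[(T2)] Any two crossings by disjoint simple crosscuts are isotopic through such crossings, since corresponding arcs are homotopic~\cite{Eps66}.
\end{itemize}

Write $g=g_D$ and define
\[
h_j=|g'(x^j)|\,H_{g(T_j)}\big(\ee^{\ii\phi^j},g(x^j)\big),\qquad
Y(\DD,T)=\frac{\prod_jh_j^{\bb}}{\ee^{\alpha\cp(D)}\LZ^0(\bs\phi)},\qquad
\ell(D)=m\big(D;\ov\U,\partial(2\U)\big).
\]
For $\bs\eta\in E_T$, let $m_T(\bs\eta)$ be the mass of the loops in $A$ that hit $\bigcup_j\eta^j$ and are not contained in $\bigcup_jT_j$. Both $\ell(D)$ and $m_T(\bs\eta)$ are finite. Set
\begin{equation}\label{eq:Lambda}
\Lambda^T_\DD(\ud\bs\eta)=Y(\DD,T)\,\exp\Big(-\frac\cc2\big(\ell(D)+m_T(\bs\eta)\big)\Big)\,\one_{E_T}(\bs\eta)\prod_j\Ch_{T_j}(\ud\eta^j).
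\end{equation}
By (S1), this $\sigma$-finite measure is nonzero. We denote its total mass by $|\Lambda^T_\DD|$.

If $T'\prec T$, then $m_{T'}=m_T+\sum_jm(T_j;\eta^j,T_j\setminus T_j')$ on $E_{T'}$. So Lemma~\ref{lem:bp} gives
\begin{equation}\label{eq:nested}
\Lambda_\DD^{T'}=\Lambda_\DD^T\big|_{E_{T'}}.
\end{equation}

\begin{lemma}\label{lem:markov}
Fix $j$ and $r>2$. Let $R^j_\DD$ be the law of curve $j$ grown until it hits $r\ov\U$. Split a crossing into the corresponding initial part $\zeta$ of $\eta^j$ and the rest $\bs\eta'$. Let $B_T$ be the event that $\zeta$ avoids the sides of $T_j$. On $B_T$, let $\DD'$ be the new marked domain, and let $T'$ be the channel system obtained by replacing $T_j$ with $T_j\cap D'$. Then
\[
\Lambda^T_\DD(\ud\zeta,\ud\bs\eta')=\one_{B_T}(\zeta)\,R^j_\DD(\ud\zeta)\,\Lambda^{T'}_{\DD'}(\ud\bs\eta').
\]
\end{lemma}

\begin{proof}
Let $\psi=g_{D'}\circ g_D^{-1}$. For $i\ne j$, conformal covariance of the Poisson kernel shows that passing from $(\DD,T)$ to $(\DD',T')$ divides $h_i$ by $|\psi'(\ee^{\ii\phi^i})|$. Therefore (S4) says that on $B_T$,
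\[
\Ch_{T_j}(\ud\zeta)=\frac{Y(\DD',T')}{Y(\DD,T)}\exp\Big(\frac\cc2\,m(D;\zeta,D\setminus T_j)\Big)R^j_\DD(\ud\zeta).
\]
Given $\zeta$, the rest of $\eta^j$ has law $\Ch_{T'_j}$.

It remains to compare the loop terms. The difference $\ell(D)-\ell(D')$ is the mass of the loops in $D$ that hit both $\zeta$ and $\ov\U$. The difference $m_T(\bs\eta)-m_{T'}(\bs\eta')$ is the mass of the loops in $A$ that hit $\zeta$ and leave $T_j$. Their sum is $m(D;\zeta,D\setminus T_j)$. Substituting into~\eqref{eq:Lambda} gives the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
For each compact $\mathcal C\subset\LX_p$ there is $c>0$ with the following property. Every marked domain with $\cp(D)=-3$ and $\bs\phi\in\mathcal C$ has a channel system with $|\Lambda^T_\DD|\ge c$.
\end{lemma}

\begin{proof}
Such domains contain $5\U$, by~\eqref{eq:koebe}. Suppose that the claim fails along a sequence $\DD_k$. Passing to a subsequence, we may assume that the angles converge in $\mathcal C$ and that $g_{D_k}$ converges uniformly on $4\ov\U$ to a univalent map $g$.

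Choose smooth channel systems $T'\prec T$ in the limiting annulus $\U\setminus g(\ov\U)$, with sides transversal to its boundary. Prolong the sides slightly into $g(\U)$. The analytic curves $g_{D_k}(\partial\U)$ converge smoothly to $g(\partial\U)$. Cutting along them yields, for large $k$, channel systems $T'_k\prec T_k$ for $\DD_k$.

The uniformizing maps of these channels converge, including near the marked points. Hence $Y(\DD_k,T_k)$ has a positive limit. By (S1), the probability of $E_{T_k'}$ under the product of the chordal laws in $T_k$ is bounded below. Finally, $\ell(D_k)$ is bounded, and $m_{T_k}$ is uniformly bounded on $E_{T'_k}$. Indeed, after applying $g_{D_k}$, both count loops in $\U$ of diameter bounded below. So $|\Lambda^{T_k}_{\DD_k}|$ is bounded below, a contradiction.
\end{proof}

\subsection{Resampling in an annulus}

\begin{proposition}\label{prop:annulus}
Let $Q$ be a probability measure on crossings with the following property for each $j$. Almost surely, the other curves avoid $y^j$ and $x^j$, and these two points are adjacent to the same component $V_j$ of $A\setminus\bigcup_{i\ne j}\eta^i$. Moreover, the conditional law of $\eta^j$ given the other curves is $\Ch_{V_j}$.

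Then there is a constant $W\in(0,\infty)$ such that
\[
\Lambda^T_\DD=W\,Q|_{E_T}\qquad\text{for every channel system }T.
\]
In particular, $0<|\Lambda_\DD^T|\le W$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $Q(E_T)>0$ for some $T$.}
The domain $V_j$ agrees with $A$ near $y^j$ and $x^j$. So it contains a channel whose closure avoids the other curves. By (S1), a resampled $\eta^j$ has positive probability to be disjoint from all other curves. Resample $\eta^1,\dots,\eta^p$ in turn, which preserves $Q$. With positive probability every step succeeds, and then the final curves are pairwise disjoint. Now use (T1).

\textbf{Step 2: $Q|_{E_T}=c_T\Lambda^T_\DD$ for a constant $c_T\in[0,\infty)$.}
On $E_T$, the difference $m_T(\bs\eta)-m(V_j;\eta^j,V_j\setminus T_j)$ counts only loops that hit another curve. So it does not depend on $\eta^j$. Let $\sigma_j$ be $\Ch_{T_j}$ conditioned to avoid the sides. By Lemma~\ref{lem:bp} applied to $T_j\subset V_j$, the $\sigma$-finite measure
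\[
\tilde Q=\exp\big(\tfrac\cc2m_T\big)\,Q|_{E_T}
\]
is the product of $\sigma_j$ with a measure on the other curves. Thus $\tilde Q$ is invariant under replacing $\eta^j$ by an independent sample of $\sigma_j$. Doing this for all $j$ gives $\tilde Q=|\tilde Q|\prod_j\sigma_j$, and $|\tilde Q|<\infty$ by $\sigma$-finiteness. Comparing with~\eqref{eq:Lambda} proves the claim.

\textbf{Step 3: $c_T$ does not depend on $T$.}
By~\eqref{eq:nested}, $c_{T'}=c_T$ whenever $T'\prec T$. If a crossing by disjoint simple crosscuts lies in both $E_T$ and $E_{\hat T}$, then a thin channel system $T'$ around it satisfies $T'\prec T$ and $T'\prec\hat T$. So the constant depends only on that crossing. As $E_T$ is open, it is a locally constant function of the crossing. By (T2) it is constant, and by Step~1 it is positive. Take $W=1/c_T$.
\end{proof}

\section{Classification of resampling measures}\label{sec:class}

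In Sections~\ref{sec:nu}--\ref{sec:entrance}, $P$ is a fixed measure with the resampling property. We turn it into a $\sigma$-finite measure $\nu$ (Lemma~\ref{lem:nu}) and then identify $\nu$ (Proposition~\ref{prop:entrance}). Theorem~\ref{thm:main} is deduced in Section~\ref{sec:final}.

\subsection{The reversed curves}\label{sec:nu}

Let $\beta^j$ be the time reversal of $1/\ov{\gamma^j}$. It goes from $\infty$ to $x^j$ outside $\U$, and we give it the continuous argument that ends at $\theta^j$. By reversibility and reflection symmetry, $\beta^j$ is a chordal $\SLE_\kappa$ from $\infty$ to $x^j$, given the other curves.

For $\bs r\in[3,\infty)^p$, stop each $\beta^j$ when it first reaches modulus $r_j$. Let $K_{\bs r}$ be the tuple of stopped curves together with their arguments. We write $K_r$ if all $r_j$ equal $r$. For $K=K_{\bs r}$, let $D_K$ be the component of the complement of the stopped curves that contains $0$.

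\begin{lemma}\label{lem:cond}
For $P$-almost every $K=K_{\bs r}$, the tips make $D_K$ into a marked domain $\DD_K$. The conditional law $Q_K$ of the remaining parts of the curves satisfies the assumptions of Proposition~\ref{prop:annulus}.
\end{lemma}

\begin{proof}
The tip $y^j$ is determined by $\beta^j$. Applying (S1) to the conditional law of $\beta^i$ shows that no other curve passes through $y^j$. Also, the stopped curve visits $y^j$ only at its end. By (C2), $D_K$ has at most one prime end there.

Given the other curves, $\beta^j$ runs in a simply connected domain, on which the branch of the argument is fixed by its value at $x^j$. So conditioning on the arguments adds no information. By the domain Markov property of chordal $\SLE_\kappa$, given $K$ and the other curves, the rest of $\beta^j$ has law $\Ch_{V_j}$. By (C1) it is a continuous curve in $\ov A$, where $A=D_K\setminus\ov\U$.

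Define $\bs\phi$ by~\eqref{eq:lift}. The rest of $\beta^j$ is homotopic to a crosscut of $A$ that avoids the other curves. Hence the lifted starting points are in the same order as the lifted endpoints, that is, $\bs\phi\in\LX_p$.
\end{proof}

Let $W(K)$ be the constant that Proposition~\ref{prop:annulus} assigns to $Q_K$. It is measurable, since it can be computed from a countable family of channel systems. Define
\[
\nu_{\bs r}(\ud K)=W(K)^{-1}P(K_{\bs r}\in\ud K).
\]
This $\sigma$-finite measure has the same null sets as the law of $K_{\bs r}$.

\begin{lemma}\label{lem:nu}
There is a $\sigma$-finite measure $\nu$ on tuples $\bs\beta$ of curves from $\infty$ to $0$, with arguments, that has the following property for every $\bs r$. The distribution of $K_{\bs r}$ is $\nu_{\bs r}$, and given $K_{\bs r}=K$, the rest of the curves has law $\PP^0(\DD_K)$.
\end{lemma}

\begin{proof}
Let $\bs r'$ be obtained from $\bs r$ by decreasing $r_j$. Write $K=K_{\bs r}$ and $K'=K_{\bs r'}$, and let $\zeta$ be the added part of $\beta^j$. Fix a typical $K$ and a channel system $T$ for $\DD_K$.

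We compute the distribution of $\zeta$ under $Q_K|_{E_T}$ in two ways. The first is to condition on $K'$ and apply Proposition~\ref{prop:annulus} to $Q_{K'}$. The second is to apply that proposition to $Q_K$ and then use Lemma~\ref{lem:markov}. This gives
\[
\one_{B_T}\,\frac{|\Lambda^{T'}_{\DD_{K'}}|}{W(K')}\,Q_K(\ud\zeta)=\one_{B_T}\,\frac{|\Lambda^{T'}_{\DD_{K'}}|}{W(K)}\,R^j_{\DD_K}(\ud\zeta).
\]
The mass $|\Lambda^{T'}_{\DD_{K'}}|$ is positive. It is finite almost everywhere on $B_T$ for both measures, because both sides are finite measures. So we may cancel it.

Almost every $\zeta$, for either measure, lies in some $B_T$. Indeed, continue $\zeta$ by a crossing of the new annulus by disjoint crosscuts, and apply (T1). Countably many systems $T$ suffice. Hence
\[
Q_K(\ud\zeta)/W(K')=R^j_{\DD_K}(\ud\zeta)/W(K).
\]
In other words, $\nu_{\bs r'}$ is obtained from $\nu_{\bs r}$ by growing curve $j$. By the domain Markov property in Theorem~\ref{thm:existence}, the measure $\nu=\nu_{\bs r}(\ud K)\,\PP^0(\DD_K)$ does not depend on $\bs r$.
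\end{proof}

\subsection{Driving functions started at infinity}

Parameterize each curve by $[0,1]$, without intervals of constancy. For $\bs s\in[0,1)^p\setminus\{\bs0\}$, let $D_{\bs s}$ be the component containing $0$ of the complement of $\bigcup_j\beta^j[0,s_j]$. Write $g_{\bs s}=g_{D_{\bs s}}$. Some of the $s_j$ may be zero.

\begin{lemma}\label{lem:cont}
For $\nu$-almost every $\bs\beta$, the function $\cp(D_{\bs s})$ is continuous in $\bs s$ and strictly increasing in each coordinate. The limits
\[
\phi^j(\bs s)=\lim_{u\downarrow s_j,\ \beta^j(u)\in D_{\bs s}}\arg g_{\bs s}(\beta^j(u))
\]
exist and are continuous in $\bs s$.
\end{lemma}

\begin{proof}
The curves are continuous, so $D_{\bs s}$ is continuous in the sense of Carath\'eodory. In particular its capacity is continuous.

By Lemma~\ref{lem:nu} and Theorem~\ref{thm:existence}, the part of $\beta^j$ after $K_r$ is a chordal $\SLE_\kappa$ to the origin, given $K_r$ and the other curves. This holds for arbitrarily large $r$. So for a dense set of times $u$, the curve $\beta^j[u,1]$ is continuous in the prime end closure of a simply connected domain $\Omega_j(u)$, and lies inside that domain at a dense set of times. The domain $\Omega_j(u)$ avoids $\beta^j[0,u]$ and the other curves, and has $0$ on its boundary. Thus $\Omega_j(u)\subset D_{\bs s}$ whenever $s_j\le u$. This gives strict monotonicity.

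Let $s_j<u<u'$, with $\beta^j(u)$ and $\beta^j(u')$ in $D_{\bs s}$. By the previous paragraph, $\beta^j[u,u']$ is a uniform limit of curves in $D_{\bs s}$. It also stays away from $0$. So (C1) gives
\[
\big|\arg g_{\bs s}(\beta^j(u))-\arg g_{\bs s}(\beta^j(u'))\big|\le c\,\big(\diam^\#\beta^j[s_j,u']\big)^{1/2}
\]
for $u'$ close to $s_j$, with $c$ locally uniform in $\bs s$. This proves that the limit exists. It also shows that $\phi^j(\bs s')$ is close to $\arg g_{\bs s'}(\beta^j(u'))$, uniformly for $\bs s'$ near $\bs s$. The latter quantity is continuous in $\bs s'$ at $\bs s$, so $\phi^j$ is continuous.
\end{proof}

Set $t_j=2(j-p)-3$ for $1\le j\le p$, and $t_0=-\infty$. From now on we use the schedule in which curve $j$ is active on $(t_{j-1},t_j]$, where time is the total capacity $\cp(D_{\bs s})$. We follow it in two ways.
\begin{itemize}
\item Starting from $\bs s=\bs0$, we obtain multi-times $\bs s(t)$ and angles $\bs\phi_t=\bs\phi(\bs s(t))$ for $t\le t_p$.
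\item Starting from $K_{\ee^n}$, whose capacity is at most $-n$, we obtain $\bs s^{(n)}(t)$ and $\bs\phi^{(n)}_t$ for $t\in[-n,t_p]$. Here $n>-t_1$.
\end{itemize}
Let $S_t$ and $S_t^{(n)}$ be the sums of the respective angles. By Lemma~\ref{lem:cont}, $\bs s^{(n)}(t)\to\bs s(t)$ for each $t$. The convergence is locally uniform, since the coordinates are monotone and the limit is continuous. Hence
\begin{equation}\label{eq:conv}
\bs\phi^{(n)}\to\bs\phi\quad\text{and}\quad S^{(n)}\to S\qquad\text{locally uniformly on }(-\infty,t_p].
\end{equation}
By Lemma~\ref{lem:nu} and the domain Markov property, $\bs\phi^{(n)}$ solves~\eqref{eq:ode} with input $S^{(n)}$. Given $K_{\ee^n}$, this input is a driftless Brownian motion of variance $\kappa$.

The times were chosen so that~\eqref{eq:koebe} has two consequences. First, at time $t_p=-3$ no curve has reached modulus $3$. Second, curve $j$ reaches modulus $\ee^{-t_j}$ by time $t_j$, because $t_j-t_{j-1}>\log4$. So the segments explored by time $t_p$ contain $K_{r_0}$, where $r_0=\ee^{-t_1}$.

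\subsection{The entrance law}\label{sec:entrance}

The next lemma uses the finiteness of $P$. It is the step that rules out winding faster than linear in the capacity.

\begin{lemma}\label{lem:finite}
There is $L>-t_1$ such that $\nu(|S_u|<M)<\infty$ for all $u<-L$ and $M<\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.}
Let $\mathcal C\subset\LX_p$ be compact. Let $\DD$ be the marked domain at time $t_p$ of the exploration started from $K_{\ee^n}$. Apply Lemma~\ref{lem:markov} to each curve in turn, with $r=3$, and then use the bound $|\Lambda^{T'}_{\DD_{K_3}}|\le W(K_3)$. For every channel system $T$, this shows that $|\Lambda^T_\DD|$ is at most the conditional expectation of $W(K_3)$ given the explored segments. Since $\int W(K_3)\,\ud\nu=1$, Lemma~\ref{lem:lower} yields
\begin{equation}\label{eq:fin1}
\sup_n\,\nu\big(\bs\phi^{(n)}_{t_p}\in\mathcal C\big)<\infty.
\end{equation}

\textbf{Step 2.}
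We claim that there are $L$, an interval $J$, a compact set $\mathcal C\subset\LX_p$, and $c>0$ with the following property. Start~\eqref{eq:ode} at time $-L$ from any point of $\LX_p$ whose coordinates have their sum in $J$, and use a Brownian input. Then the solution at time $t_p$ lies in $\mathcal C$ with probability at least $c$.

Consider the deterministic configuration of straight rays from $\infty$ to $0$ with arguments $\theta^j$. Denote its angles by $\hat{\bs\phi}$ and $\hat{\bs\phi}{}^{(n)}$. The convergence~\eqref{eq:conv} holds for it too. Moreover, $\hat{\bs\phi}_{t_p}\in\LX_p$, since all rays have started by that time. Choose $\delta>0$ so that the closed ball $\mathcal C$ of radius $3\delta$ about $\hat{\bs\phi}_{t_p}$ lies in $\LX_p$. Then choose an integer $L$ so large that
\[
|\hat{\bs\phi}{}^{(L)}_{t_p}-\hat{\bs\phi}_{t_p}|<\delta\qquad\text{and}\qquad4\pi\sqrt p\,\ee^{-(t_p+L)/2}<\delta.
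\]

The path $\hat{\bs\phi}{}^{(L)}$ solves~\eqref{eq:ode} on $[-L,t_p]$ with a continuous input $\hat S$. By continuous dependence, there is $\epsilon>0$ such that every input within $2\epsilon$ of $\hat S$ has some solution that ends within $\delta$ of $\hat{\bs\phi}{}^{(L)}_{t_p}$. By Lemma~\ref{lem:contr}, every solution with such an input ends in $\mathcal C$. Take $J=[\hat S_{-L}-\epsilon,\hat S_{-L}+\epsilon]$. The increments of Brownian motion stay within $\epsilon$ of those of $\hat S$ with positive probability, which proves the claim.

\textbf{Step 3.}
By the claim and~\eqref{eq:fin1}, $\sup_{n\ge L}\nu(S^{(n)}_{-L}\in J)<\infty$. A Brownian motion started in $(-M,M)$ at time $u<-L$ lies in $J$ at time $-L$ with probability bounded below. Hence $\sup_{n\ge-u}\nu(|S_u^{(n)}|<M)<\infty$. Fatou's lemma and~\eqref{eq:conv} finish the proof.
\end{proof}

For $a\in\R$, let $\BB^a$ be the $\sigma$-finite measure on continuous paths on $(-\infty,t_p]$ with the forward transitions of driftless Brownian motion of variance $\kappa$, and with marginals
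\[
\exp\Big(\frac{ax}\kappa+\frac{a^2t}{2\kappa}\Big)\ud x.
\]
Completing the square shows that under $\BB^a$, the process $u\mapsto S_{t_p-u}-S_{t_p}$ is a Brownian motion of variance $\kappa$ and drift $a$, independent of $S_{t_p}$. In particular, $S_t/t\to-a$ as $t\to-\infty$.

\begin{proposition}\label{prop:entrance}
Under $\nu$, the following hold.
\begin{enumerate}
\item The distribution of $S$ is $\int\BB^a\,\lambda(\ud a)$ for a locally finite measure $\lambda$ on $\R$.
\item The path $\bs\phi$ and the tuple $K_{r_0}$ are almost everywhere given by measurable functions of $S$ that do not depend on $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Item 1.}
Fix $u<v<t_1$, and an event $F$ of finite measure that depends on $S|_{(-\infty,u]}$. Let $F_n=\{s_1(u)<s_1^{(n)}(v)\}$. By its definition, $\bs\phi(\bs s)$ is determined by any strictly longer segments of the curves. So $F\cap F_n$ is determined by the exploration started from $K_{\ee^n}$, run up to time $v$. On this event, the increments of $S^{(n)}$ after $v$ therefore have the Wiener law.

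Since $\one_{F_n}\to1$, dominated convergence and~\eqref{eq:conv} show that on $F$ the increments of $S$ after $v$ have the Wiener law. Let $v\downarrow u$. Together with Lemma~\ref{lem:finite}, this shows that for $u<-L$ the distribution of $S_u$ is locally finite, and that $S$ evolves after time $u$ as a Brownian motion independent of its past.

These marginals thus have densities, which form a nonnegative solution of $\partial_tf=\frac\kappa2\partial_x^2f$ on $(-\infty,-L)\times\R$. Widder's theorem~\cite{Wid63} (see also~\cite{LZ19}) states that every such solution has the form
\[
f(t,x)=\int_\R\exp\Big(\frac{ax}\kappa+\frac{a^2t}{2\kappa}\Big)\lambda(\ud a)
\]
for a locally finite positive measure $\lambda$. Item~1 follows.

\textbf{Item 2.}
Let $\Psi_k(S)$ be the solution of~\eqref{eq:ode} started at time $-k$ from the equally spaced angles with sum $S_{-k}$. By Lemma~\ref{lem:nocoll}, it exists up to time $t_p$ for almost every Brownian input. In particular it exists for $S$ and, when $n\ge k$, for $S^{(n)}$. Lemma~\ref{lem:contr} gives
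\[
|\bs\phi^{(n)}_t-\Psi_k(S^{(n)})_t|\le4\pi\sqrt p\,\ee^{-(t+k)/2}.
\]
Let $n\to\infty$, using~\eqref{eq:conv} and continuous dependence on the input. Then let $k\to\infty$. We obtain $\bs\phi=\lim_k\Psi_k(S)$.

Passing to the limit in the Loewner equation shows that $(D_{\bs s(t)})_{t\le t_p}$ is the Loewner chain, started at time $-\infty$, that is driven by the active coordinate of $\bs\phi$. Such a chain is determined by its driving function~\cite[Section~4.3]{Law05}. The active tip is the preimage of the driving point, and its argument is given by~\eqref{eq:lift}. So $\bs\phi$ determines the explored segments with their arguments, and these contain $K_{r_0}$.
\end{proof}

\subsection{Mixtures of spirals --- proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi_j$ be the Markov kernel that resamples $\gamma^j$. It keeps the other curves and depends only on them. So the resampling property is equivalent to invariance under every $\Pi_j$. By Theorem~\ref{thm:existence}, every mixture of the $\PP^\mu$ has this property, and its mixing measure is the law of $w$. We now prove the converse.

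\textbf{Step 1: a reversed winding rate exists.}
Let $A^j_n$ be the argument of $\beta^j$ when it first reaches modulus $\ee^n$. We claim that $P$-almost surely the finite limit
\[
a(\bs\gamma)=\lim_{n\to\infty}p\,A^j_n/n
\]
exists and does not depend on $j$.

Consider the exploration started from $\bs0$, at the time $t$ when $\beta^1$ first reaches modulus $\ee^n$. Then $t=-n+O(1)$, and Lemma~\ref{lem:wind} gives $A_n^1=\phi^1_t+O(1)=S_t/p+O(1)$. By Proposition~\ref{prop:entrance}, the limit for $j=1$ exists $\nu$-almost everywhere, and it equals $a$ under the component $\BB^a$. The limit depends only on $K_{r_0}$, so it also exists $P$-almost surely.

In $\DD_{K_{\ee^n}}$, all tips are nearest boundary points and the angles lie in $\LX_p$. So Lemma~\ref{lem:wind} gives $A^j_n=A^1_n+O(1)$, which proves the claim.

\textbf{Step 2: this rate determines the measure.}
Suppose that $P$ and $P'$ have the resampling property, and that $a(\bs\gamma)$ equals the same constant almost surely under both. Then the measures $\lambda$ and $\lambda'$ of Proposition~\ref{prop:entrance} are point masses at that constant. By Item~2 of that proposition, the distributions of $K_{r_0}$ under $\nu$ and $\nu'$ are proportional, with some factor $c\in(0,\infty)$.

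Let $E$ be the event that the parts of the curves after $K_{r_0}$ are pairwise disjoint in the closed annulus. Proposition~\ref{prop:annulus} and (T1) give $P|_E=cP'|_E$.

The signed measure $\sigma=P-cP'$ is invariant under each $\Pi_j$. So are its positive and negative parts, since $\sigma^\pm\Pi_j\ge\sigma^\pm$ and the two sides have equal mass. Both parts vanish on $E$. On the other hand, Lemma~\ref{lem:cond} and Proposition~\ref{prop:annulus} show that every measure with the resampling property gives positive mass to $E$. Hence $\sigma=0$ and $P=P'$.

\textbf{Step 3: $a(\bs\gamma)=\mu$ under $\PP^\mu$.}
Let $\tilde A_n$ be the argument of $\beta^1$ at its \emph{last} visit to modulus $\ee^n$. This visit corresponds to the time $\tau_{\ee^{-n}}$ of $\gamma^1$. So Theorem~\ref{thm:existence} gives $p\tilde A_n/n\to\mu$ almost surely under $\PP^\mu$. It suffices to show that every measure with the resampling property satisfies
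\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}|A^1_n-\tilde A_n|<\infty\qquad\text{almost surely}.
\end{equation}
This event is invariant under rotations and is determined by any initial segment of $\beta^1$. So it is enough to check it under each $\BB^a$.

Let $(\xi_t,V_t)_{t\in\R}$ be the stationary driving function and force point of whole-plane $\SLE_\kappa^{-a}(2p-2)$, viewed as a curve from $\infty$ to $0$. Lift them to $\R$ with $V-\xi\in(0,2\pi)$. The vector $(\xi,V,\dots,V)$ solves~\eqref{eq:ode} with curve~$1$ active. Its input $\xi+(p-1)V$ has the increments of a Brownian motion with drift $-a$. By Lemma~\ref{lem:contr}, for $t\le t_1$ this vector is the function $\lim_k\Psi_k$ of its input.

Thus, under $\BB^a$, the curve $\beta^1$ up to time $t_1$ is a rotated initial segment of this whole-plane curve. For the whole-plane curve, (S2) shows that $(A^1_n-\tilde A_n)_n$ is a stationary sequence of finite random variables. Poincar\'e recurrence gives~\eqref{eq:liminf}.

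\textbf{Step 4: conclusion.}
Let $P$ have the resampling property, and let $\varpi$ be the law of $a(\bs\gamma)$. Disintegrate $P=\int P_\mu\,\varpi(\ud\mu)$ according to the value $\mu$ of $a(\bs\gamma)$. By Step~1, for each $j$ this value is determined by the curves other than $\gamma^j$. Hence $P_\mu$ has the resampling property for $\varpi$-almost every $\mu$. Steps~2 and~3 give $P_\mu=\PP^\mu$.
\end{proof}

\appendix
\section{Radial SLE with force points --- proof of Lemma~\ref{lem:nocoll}}\label{app}

For $\kappa\le4$, Lemma~\ref{lem:nocoll} is contained in~\cite[Appendix~A]{HPW25}, where the exponential merging of the force points is also observed. Here we use that merging to reduce the statement to one force point, for all $\kappa<8$.

\begin{proof}[Proof of Lemma~\ref{lem:nocoll}]
Relabel so that curve $1$ grows, and put $\Theta^i=\phi^i-\phi^1\in(0,2\pi)$ for $i\ge2$. Then
\[
\ud\Theta^i=-\sqrt\kappa\,\ud B+\Big(\cot\frac{\Theta^i}2+\sum_{k\ge2}\cot\frac{\Theta^k}2-\mu\Big)\ud t.
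\]
The force points keep their order, since they follow the same flow. Their spread $\delta=\Theta^p-\Theta^2$ satisfies $\dot\delta\le-\delta/2$. So $\delta_t\le\delta_0\ee^{-t/2}$, with $\delta_0<2\pi$.

Put $X=\Theta^2$, $X'=2\pi-\Theta^p$, and $\epsilon=\pi-\delta_0/2$. Then $X+X'\ge2\epsilon$, so at most one of $X$ and $X'$ is smaller than $\epsilon$. When $X<\epsilon$, the drift of $X$ is at least $4/X-C$, and the drift of $X'$ is $O(1/X)$.

Fix $0<q<8/\kappa-1$ and set $U=X^{-q}+(X')^{-q}$. When $X<\epsilon$, the drift of $U$ is at most
\[
q\Big(\frac{\kappa(q+1)}2-4\Big)X^{-q-2}+CX^{-q-1}.
\]
The first coefficient is negative, so this is bounded above. The case $X'<\epsilon$ is symmetric, and in the remaining case the drift is bounded. Thus $U_t-Ct$ is a local supermartingale, and
\[
\PP\Big[\sup_{s\le t}U_s\ge M\Big]\le\frac{U_0+Ct}M .
\]
Hence there is no collision, so no other marked point is hit or disconnected. By the Borel--Cantelli lemma, $U_t=O(t^3)$ almost surely as $t\to\infty$.

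Compare with radial $\SLE_\kappa^\mu(2p-2)$, with its single force point at $y^2$. The drifts of the two driving functions differ by
\[
\sum_{k\ge3}\Big(\cot\frac{\Theta^2_t}2-\cot\frac{\Theta^k_t}2\Big)=O\big(\delta_t\,U_t^{2/q}\big)=O\big(t^{6/q}\ee^{-t/2}\big).
\]
Almost surely under our law, this difference is square integrable on $[0,\infty)$. Apply Girsanov's theorem up to the first time at which the integral of its square reaches $M$, and let $M\to\infty$. It follows that the law of the entire chain is absolutely continuous with respect to radial $\SLE^\mu_\kappa(2p-2)$. Continuity and convergence to $0$ now follow from (S2).
\end{proof}

\end{document}
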